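\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Optimal semiclassical remainders for local magnetic Schr\"odinger operators with H\"older continuous potentials}
\author{Claude}
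\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study localised counting functions and Riesz means of order $\gamma\in[0,1]$ for operators in $L^2(\R^d)$, $d\ge2$, that agree on an open set with a magnetic Schr\"odinger operator. The magnetic potential is Lipschitz and the electric potential has H\"older regularity $\alpha\in(0,2]$. If $\alpha>4/5$, or $\gamma>3/5$, or $d=2$, we show that the exact exponent of the relative semiclassical remainder is
$\min\{1+\gamma,\,2\alpha,\,\alpha(d+2\gamma)/(2+\alpha)\}$,
with a logarithmic loss at one endpoint. In particular, Lipschitz potentials give sharp asymptotics precisely when $d\ge3+\gamma$.
\end{abstract}

\section{Introduction}
This paper concerns operators $\cH_{\hbar,\mu}$ in $L^2(\R^d)$, $d\geq2$, which on an open set $\Omega$ coincide with
\[
H_{\hbar,\mu}=(-i\hbar\nabla-\mu a)^2+V .
\]
Put $g_0=\mathbf 1_{(-\infty,0]}$ and $g_\gamma(\lambda)=\max(0,-\lambda)^\gamma$ for $\gamma\in(0,1]$. For $\varphi\in C_0^\infty(\Omega)$ we want to estimate the relative remainder
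\begin{equation}\label{eq:E}
\cE=\Big|\hbar^d\Tr[\varphi g_\gamma(\cH_{\hbar,\mu})]-\frac1{(2\pi)^d}\int_{\R^{2d}}g_\gamma(p^2+V(x))\varphi(x)\,dx\,dp\Big| .
\end{equation}
The trace is understood as that of $g_\gamma(\cH_{\hbar,\mu})^{1/2}\varphi\, g_\gamma(\cH_{\hbar,\mu})^{1/2}$.

For smooth potentials and $\hbar\mu\le C$, Sobolev \cite{So} proved
\begin{equation}\label{eq:sharp}
\cE\le C(\langle\mu\rangle\hbar)^{1+\gamma},\qquad \langle\mu\rangle=(1+\mu^2)^{1/2},
\end{equation}
which is a local version of the sharp asymptotics of Helffer and Robert \cite{HR1,HR2}. Mikkelsen \cite{M1} obtained \eqref{eq:sharp} for smooth $a$ and $V\in C^{5,s}$, $s>\gamma$, in dimensions $d\ge3+\gamma$. For $d=2,3$ he obtained the exponent $(d+2\gamma)/3$ in place of $1+\gamma$. We ask how much regularity \eqref{eq:sharp} really needs, and what replaces it when there is less.

\subsection{The main results}
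We write $\cC^\alpha$ for $C^{0,\alpha}$ if $0<\alpha\le1$ and for $C^{1,\alpha-1}$ if $1<\alpha\le2$. Thus $\cC^1$ consists of the bounded Lipschitz functions.

\begin{assumption}\label{ass}
The operator $\cH_{\hbar,\mu}$ is self-adjoint and bounded from below. Its domain contains $C_0^\infty(\Omega)$, and there it equals $H_{\hbar,\mu}$, where $a:\R^d\to\R^d$ is Lipschitz and $V\in\cC^\alpha(\R^d)$ is real.
\end{assumption}

Set
\[
\kappa_*=\min\Big\{1+\gamma,\ 2\alpha,\ \frac{\alpha(d+2\gamma)}{2+\alpha}\Big\}.
\]

\begin{thm}\label{thm:main}
Let $d\ge2$, $\gamma\in[0,1]$, $\alpha\in(0,2]$, and let Assumption~\ref{ass} hold. Suppose that
\begin{equation}\label{eq:kappa}
0<\kappa\le\kappa_*\qquad\text{and}\qquad\kappa<\tfrac54\alpha(1+\gamma).
\end{equation}
Then for $\hbar\in(0,1]$ and $0\le\mu\le C_1\hbar^{-1}$,
\begin{equation}\label{eq:main}
\cE\le C(\langle\mu\rangle\hbar)^{\kappa}.
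\end{equation}
If $d=\kappa=2$, which forces $\gamma=1$ and $\alpha=2$, the right-hand side is to be multiplied by $\log(2/\hbar)$. The constant depends only on $d,\gamma,\alpha,\kappa,C_1,\varphi,\Omega$ and on bounds for $\|\nabla a\|_\infty$ and $\|V\|_{\cC^\alpha}$.

In particular, $\kappa=\kappa_*$ is allowed if $\alpha>4/5$, if $\gamma>3/5$, if $d=2$, or if $d=3$ and $\alpha>2/5$.
\end{thm}

\begin{thm}\label{thm:opt}
Let $d\ge2$, $\gamma\in[0,1]$, $\alpha\in(0,2]$ and $\mu=0$. Let $\Omega$ be a ball and let $0\le\varphi\in C_0^\infty(\Omega)$ equal $1$ on $B(0,2)$. If \eqref{eq:main} holds uniformly for $V$ in bounded subsets of $\cC^\alpha$, then $\kappa\le\kappa_*$. If $\gamma=0$, then also $\kappa\le4\alpha/(2+\alpha)$.
\end{thm}

Optimality is always meant in this uniform sense. Solving $\kappa_*=1+\gamma$ for $\alpha$ gives the following.

\begin{cor}
Let
\[
\alpha_*=\max\Big\{\frac{1+\gamma}2,\ \frac{2(1+\gamma)}{d-1+\gamma}\Big\}.
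\]
The sharp estimate \eqref{eq:sharp} holds if $\alpha\ge\alpha_*$ and $\alpha>4/5$, with an extra logarithm when $(d,\gamma)=(2,1)$. It fails if $\alpha<\alpha_*$.
\end{cor}

So throughout the range $d\ge3+\gamma$ of \cite{M1} it is enough that $a$ and $V$ are Lipschitz. The exact threshold for $V$ is $C^{1,1}$ for $d=2$ and $\cC^{(2+2\gamma)/(2+\gamma)}$ for $d=3$. It also equals $\alpha_*$ when $d=4$, $\gamma>1/3$ and when $d\ge5$, $\gamma>3/5$. In these two cases it is below one derivative unless $\gamma=1$.

\begin{remark}
The Lipschitz bound on $a$ cannot be replaced by a bound in $\cC^s$, $s<1$. Take $a=\hbar^sA(x/\hbar)$ and $\mu=\hbar^{-s}$, with $A$ smooth, periodic and of non-zero curl. If $V$ is a small negative constant, the operator is positive. Hence $\cE$ is a positive constant, although $\mu\hbar\to0$.
\end{remark}

\begin{remark}
One might expect $\kappa_*$ to be the right exponent for all parameters. The last part of Theorem~\ref{thm:opt} disproves this for $\gamma=0$, $d\ge5$, $\alpha<2/3$, so the second condition in \eqref{eq:kappa} cannot simply be dropped. We do not determine the exact exponent when $\kappa_*>\frac54\alpha(1+\gamma)$, which can happen only if $d\ge3$, $\alpha<4/5$ and $\gamma<3/5$. Nor do we know whether the logarithm is needed.
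\end{remark}

\subsection{Previous results and outline of the paper}
Sharp asymptotics for irregular coefficients go back to Zielinski and Ivrii. Bronstein and Ivrii \cite{BI} require first derivatives with a logarithmic modulus of continuity. Degenerate and magnetic problems are treated in \cite{I1,I2}, and non-critical operators on $\R^d$ in \cite{Z,M3}. For global traces of $-\hbar^2\Delta+V$, Mikkelsen \cite{M2} proved the sharp estimate for $V\in C^{1,1/2}$ if $\gamma=0$, $d\ge3$, and with between two and three derivatives if $\gamma>0$, $d\ge4$. An application is given in \cite{CL}. For Lipschitz $V$ and $\gamma=0$ he obtained the exponent $2/3$ and conjectured the exponent $1$. All these sharp results need more than Lipschitz regularity. The closest result for the operators considered here is \cite{M1}.

Our proof does not construct a propagator. A commutator identity, related to the sum rules of Harrell and Stubbe \cite{HS}, gives a differential equation in the spectral parameter for the local trace of the resolvent. The Weyl term solves the homogeneous equation, and the error is quadratic in commutators of the resolvent with the momentum. Below Lipschitz regularity we control these commutators by building almost conserved momentum cut-offs, one frequency of $V$ at a time. This uses the mechanism of velocity averaging \cite{GLPS,DL} and a positive commutator estimate in the spirit of \cite{Mo}. We localise by the wave equation method of Levitan and H\"ormander \cite{H1}, and treat the zeros of $V$ by the multi-scale argument of \cite{IS,So}, as in \cite{M1}.

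Sections~\ref{s:pre}--\ref{s:aux} contain the estimates for a periodic model operator, and Section~\ref{s:model} its asymptotics. The two theorems are proved in Sections~\ref{s:main} and~\ref{s:opt}.

\section{Preliminaries}\label{s:pre}
For the model operator the semiclassical parameter is called $h$. We write
\[
p=-ih\nabla,\qquad P=p-a,\qquad H=P^2+V,\qquad R(z)=(H-z)^{-1}.
\]
The following assumption is in force up to and including Theorem~\ref{thm:model}.

\begin{assumption}\label{ass:model}
We have $\beta\in(4/5,1]$, and $\beta=1$ if $d=2$. The potentials are real and $\Z^d$-periodic, and
\[
|a|+|\nabla a|+|V+1|\le c_0,\qquad |V(x)-V(y)|\le(|x-y|+h)^\beta,\qquad 0<h\le h_0,
\]
where $c_0$ and $h_0$ are sufficiently small.
\end{assumption}

Implicit constants are uniform under this assumption. For operators, $\|\cdot\|$ and $O(\cdot)$ refer to the operator norm. The letter $\zeta$ denotes a function in $C_0^\infty(\R^d)$.

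Let $Q=[-\frac12,\frac12)^d$. On operators commuting with integer translations, $\tr Y=h^d\Tr[\mathbf 1_QY\mathbf 1_Q]$ is a trace, by the Floquet decomposition. The norms $\|Y\|_q=(\tr|Y|^q)^{1/q}$ satisfy H\"older's inequality, and
\[
\|Y\|_2^2=h^d\|Y\mathbf 1_Q\|_\HS^2,\qquad \|f(p)\|_q^q=(2\pi)^{-d}\int|f|^q .
\]
Since $\langle p\rangle^2\langle H\rangle^{-1}=O(1)$, we have $\|\langle H\rangle^{-1}\|_q\lesssim1$ for $q>d/2$. We set
\[
\{A,B\}=\tfrac ih[A,B],\qquad\nabla_xY=\{p,Y\},\qquad\nabla_pY=\{Y,x\}.
\]
For $v\in\R^{2d}$ let $T_v$ be the unitary conjugation sending $(x,p)$ to $(x,p)+v$. It preserves $\tr$, so $\tr\nabla_pY=0$ whenever $\|Y\|_1$ and $\|\nabla_pY\|_1$ are finite.

\subsection{Approximation of the potentials}
Fix a real, even $\vartheta\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$. For a function $c$ let $c_{\le K}=\vartheta(-i\nabla/K)c$ and $c_{>K}=c-c_{\le K}$. If $|c(x)-c(y)|\lesssim(|x-y|+h)^\beta$ and $1\le K\le1/h$, then
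\begin{equation}\label{eq:smooth}
|c_{>K}|\lesssim K^{-\beta},\qquad|\nabla^lc_{\le K}|\lesssim K^{l-\beta}\quad(l\ge1).
\end{equation}
For $a$ these bounds hold with $\beta=1$.

Suppose that $|c|\le1$, that $\hat c$ vanishes for $|k|<K/2$, and that all derivatives of $w$ are integrable. For $\ell K\ge1$ and every $N$, the function $f(x)=w((x-y)/\ell)c(x)$ satisfies
\begin{equation}\label{eq:tail}
\int_{|k|\le K/4}|\hat f(k)|^2dk\lesssim\ell^d(\ell K)^{-N}.
\end{equation}
Indeed, only frequencies of $w$ of size $\gtrsim\ell K$ contribute, and this part of $w$ has rapidly decreasing $L^1$ norm.

\subsection{Freezing the coefficients}
Let $h^{2/5}\le\theta\le1$. Let $\ell$ be the reciprocal of an integer, with $h/\theta\lesssim\ell$ and $\ell^\beta\lesssim\theta$. The choice $\ell\asymp h/\theta$ is always possible. Put
\[
H_y=(p-a(y))^2+V(y),\qquad R_y=(H_y-i\theta)^{-1},\qquad\omega_y(x)=\omega((x-y)/\ell).
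\]

\begin{lemma}\label{le:freeze}
For $\omega\in C_0^\infty(\R^d)$ we have $\omega_yR(i\theta)=R_y\,O(1)$ and $R_y\omega_y=O(1)R_y$. If $\omega$ is real and $\sum_{\nu\in\Z^d}\omega(\cdot-\nu)^2=1$, then for periodic $Y$
\[
\|R(i\theta)Y\|_2^2\lesssim(h/\ell)^d\sup_y\|R_y\omega_yY\|_\HS^2 .
\]
\end{lemma}
\begin{proof}
The function $H_y\omega_yu-\omega_yHu$ is supported in $\supp\omega_y$ and bounded by $C\theta(|u|+|Pu|)$. This gives the first identity, and the second is proved in the same way. It also gives
\[
\sum_{y\in\ell\Z^d}\|(H_y+i\theta)\omega_yu\|^2\lesssim\|(H+i\theta)u\|^2 .
\]
Since $\langle f,u\rangle=\sum_y\langle R_y\omega_yf,(H_y+i\theta)\omega_yu\rangle$, duality yields $\|R(i\theta)f\|^2\lesssim\sum_y\|R_y\omega_yf\|^2$. Apply this to $Y\mathbf 1_Q$ and use periodicity.
\end{proof}

Let $s_d=1$ for $d\ge3$ and $s_2=1/2$. A slab of width $r$ meets the unit sphere in a set of area $\lesssim r^{s_d}$. Hence, for a Schwartz function $f$ and uniformly in $\xi$,
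\begin{equation}\label{eq:slab}
\theta\int_\Sigma|R_y(p)f(p+\xi)|^2dp\lesssim\min(1,r)^{s_d}\quad\text{for every slab $\Sigma$ of width $r\le\infty$.}
\end{equation}
We will use the translation invariant norm
\[
\|Y\|_{(\theta)}=\theta^{1/2}\sup_v\|R(i\theta)T_vY\|_2 .
\]
It satisfies $\|YB\|_{(\theta)}\le\|Y\|_{(\theta)}\|B\|$. Computing the Hilbert--Schmidt norm in Lemma~\ref{le:freeze} in momentum space and using \eqref{eq:slab} with $r=\infty$, we find
\begin{equation}\label{eq:zeta}
\|\zeta(p)\|_{(\theta)}\lesssim1 .
\end{equation}

\section{Rough operators}\label{s:rough}
\subsection{Definitions and basic properties}
For a periodic operator we write $Y\in\lambda\cS(K,\theta)$ if
\[
\|\nabla_x^l\nabla_p^nY\|\le C_{ln}\lambda K^l\theta^{-n}\qquad\text{for all }l,n\ge0 .
\]
We write $Y\in\lambda\cN(K,\theta)$ if these bounds hold in the norm $\|\cdot\|_{(\theta)}$.

We say that $Y$ has \emph{band} $(K,r)$ if the Fourier transform of $v\mapsto T_vY$ is supported in $B(0,CK)\times B(0,Cr)$. These supports add under products. An operator with band $(K,r)$ changes the momentum by $O(hK)$, and it lies in $\|Y\|\cS(K,1/r)$ by Bernstein's inequality. Finally, let $\Pi=\mathbf 1_{[-1/2,1/2]}(H)$.

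\begin{lemma}\label{le:comm}
Let $Y\in\cS(K,\theta)$ with $hK\lesssim1$ and $\theta\le1$.
\begin{enumerate}
\item[i)] If $c$ is bounded and $|c(x)-c(y)|\le\lambda(1+\theta|x-y|/h)$, then $\|[c,Y]\|\lesssim\lambda$.
\item[ii)] We have $\|\langle p\rangle^{-1}[H,Y]\|\lesssim hK+(h/\theta)^\beta$. Moreover $[H,\zeta(p)]=O(h^\beta)$, and the weight may be omitted if $Y=\zeta(p)Y$.
\item[iii)] If $\zeta=1$ for $|p|\le3$, then $\langle p\rangle^2(1-\zeta(p))\Pi=O(h^\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Tile $\R^d$ by cubes of side $h/\theta$. By the bounds on $\nabla_p^nY$, the block of $Y$ between two cubes $N$ steps apart is $O(\langle N\rangle^{-d-2})$. The oscillation of $c$ on the two cubes is $O(\lambda\langle N\rangle)$. Now use Schur's test.

ii) Write $[H,Y]=2P\cdot[P,Y]-\sum_j[P_j,[P_j,Y]]+[V,Y]$, and use i) together with $[p,[a,Y]]=[[p,a],Y]+[a,[p,Y]]$. For the other claims use the Leibniz rule, first on $\zeta=\zeta\zeta'$ with a larger cut-off $\zeta'$, and then on $\zeta Y$.

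iii) The operator $H^+=H+10\cdot\mathbf 1_{|p|\le3}$ is at least $2$, and $H^+(1-\zeta)-(1-\zeta)H=O(h^\beta)$. By Duhamel's formula, $(1-\zeta)\psi(H)=O(h^\beta)$ for all $\psi\in C_0^\infty((-1,1))$. Applying this to $\lambda\psi(\lambda)$ gives $H(1-\zeta)\psi(H)=O(h^\beta)$ as well.
\end{proof}

\begin{lemma}\label{le:bracket}
i) If $A$ and $B$ have bands $(K,r)$ and $(K',r')$, then
\[
\|\{A,B\}\|\lesssim(Kr'+K'r)\|A\|\|B\| .
\]
ii) Let $K'\lesssim K\lesssim1/h$, $h^{2/5}\le\theta\le1$, $\theta'\gtrsim\theta$ and $B\in\cS(K',\theta')$. If $A\in\cS(K,\theta)$, then $\{A,B\}\in(K/\theta'+K'/\theta)\,\cS(K,\theta)$. The same holds with $\cN(K,\theta)$ in place of $\cS(K,\theta)$.
\end{lemma}
\begin{proof}
For operators with bounded bands, the Weyl relations give
\begin{equation}\label{eq:transfer}
[A,B]=\iint\mathcal K(v,v')\,T_vA\;T_{v'}B\,dv\,dv' .
\end{equation}
Here $\hat{\mathcal K}$ is $1-e^{ih\varsigma}$, with $\varsigma$ the symplectic form, multiplied by smooth cut-offs to the two bands. Let $\varrho=h(Kr'+K'r)$. Scaling shows that $\|\mathcal K\|_{L^1}\lesssim\varrho(1+\varrho)^C$. This proves i) for $\varrho\le1$. For $\varrho>1$ it is trivial.

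For ii), by the Leibniz rule it suffices to bound the norm of $[A,B]$ by $C\varrho$, where now $\varrho=h(K/\theta'+K'/\theta)$. If $\varrho\le1$, split $A$ and $B$ into Littlewood--Paley pieces with bands $2^i(K,1/\theta)$ and $2^{i'}(K',1/\theta')$. Their norms decay faster than any power of $2^{-i}$ and $2^{-i'}$. Then \eqref{eq:transfer} gives the bound in both norms, because $A$ stands on the left.

If $\varrho>1$, estimate $AB$ and $BA$ separately. Only $\|BA\|_{(\theta)}$ needs an argument. We have $R(i\theta)B=(B+R(i\theta)[B,H])R(i\theta)$. By Lemma~\ref{le:comm} and $(h/\theta)^\beta\le\theta$, the first factor is $O(1+hK'/\theta)=O(\varrho)$. The same applies to every $T_vB$.
\end{proof}

The next lemma is a velocity averaging estimate at fixed energy. We write $W(x+2sp)=e^{isp^2/h}We^{-isp^2/h}$.

\begin{lemma}\label{le:average}
Let $d\ge3$, $1\le K\le1/h$, $K^{-2/5}\le\theta\le1$ and $\tau=1/(K\theta)$. Let $W^s$, $0\le s\le\tau$, be periodic functions, continuous in $s$, with $|W^s|\le1$ and frequencies in $K/2\le|k|\le8K$. Then
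\[
Z=\frac1\tau\int_0^\tau W^s(x+2sp)\,ds
\]
has band $(K,1/\theta)$ and belongs to $\cS(K,\theta)\cap\{Y:\zeta(p)Y\in\theta^{1/2}\cN(K,\theta)\}$.
\end{lemma}
\begin{proof}
The band and the operator norm are evident. Up to constants, $K^{-1}\nabla_xZ$ and $\theta\nabla_pZ$ have the same form as $Z$. So it suffices to prove $\|\zeta Z\|_{(\theta)}^2\lesssim\theta$.

Use Lemma~\ref{le:freeze} with $\ell\asymp\tau$, which is allowed since $\tau\le K^{-3/5}$. After undoing $T_v$, we must show
\begin{equation}\label{eq:avgoal}
\theta(h/\tau)^d\|R^\circ\omega_y\zeta Z\|_\HS^2\lesssim\theta,
\end{equation}
where $R^\circ$ is a momentum translate of a frozen resolvent.

Write $W^s=qf_s$ with the polynomial $q(x)=\langle(x-y)/\tau\rangle^{2d}$. The operator $\omega_y\zeta(p)q(x+2sp)$ is a finite sum of terms $(s/\tau)^i(h/\tau)^{i'}\omega_y'\zeta'(p)$ with fixed $\omega',\zeta'\in C_0^\infty$. We absorb the bounded scalars into $f_s$ and use $R^\circ\omega_y'=O(1)R^\circ$. In momentum space, the left side of \eqref{eq:avgoal} is then bounded by a finite sum of terms
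\[
C\tau^{-d-2}\iint\theta|R^\circ(p)\zeta'(p)|^2\Big|\int_0^\tau e^{is(2p\cdot k-hk^2)}\hat f_s(k)\,ds\Big|^2dp\,dk .
\]
By \eqref{eq:slab}, the image of the measure $\theta|R^\circ\zeta'|^2dp$ under $p\mapsto p\cdot k/|k|$ has bounded mass and bounded density. The Cauchy--Schwarz inequality and Plancherel's theorem in $s$ therefore give the bound
\[
C\tau^{-d-2}\int_0^\tau\!\!\int\min(\tau,|k|^{-1})|\hat f_s(k)|^2dk\,ds .
\]
By \eqref{eq:tail} and $\|f_s\|_{L^2}^2\lesssim\tau^d$, this is $\lesssim1/(K\tau)=\theta$.
\end{proof}

\subsection{Almost conserved momentum cut-offs}
Fix $\delta>0$ small, depending on $\beta$, and then $C_0$ large. For $C_0h\le\eta\le1/C_0$ put
\begin{equation}\label{eq:param}
t=h/\eta,\qquad M=\min(1/t,1/\eta)^\delta,\qquad K_j=\frac{2^{j-n}}{Mh}\quad(0\le j\le n).
\end{equation}
If $\beta=1$ we take $n=0$. If $\beta<1$ we choose $n$ so that $M/t\le K_0<2M/t$. In both cases $M\ge C_0^\delta$ and
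\begin{equation}\label{eq:K0}
K_0\ge M/t,\qquad hK_0\le1/M,\qquad tK_0^{1-\beta}\lesssim t^\beta M^{1/5}.
\end{equation}
Let $D_j=(p-a_{\le K_j})^2$ and $H_j=D_j+V_{\le K_j}$. By \eqref{eq:smooth} and Lemma~\ref{le:comm}\,i),
\begin{equation}\label{eq:H0}
[H_0,\zeta(p)]\in hK_0^{1-\beta}\cS(K_0,1).
\end{equation}
For $j<n$ put
\[
\theta_j=\max\big(K_j^{-2/5},(K_jt)^{-1}\big),\quad\tau_j=\frac1{K_j\theta_j},\quad\lambda_j=K_j^{-\beta},\quad\varepsilon_j=K_j^{4/5-\beta}.
\]
Then $\theta_j\ge\max(\eta,h^{2/5})$ and $\lambda_j\le\varepsilon_j\theta_j^2$. The sequences $\theta_j,\tau_j,\varepsilon_j$ decrease geometrically, the last one because $\beta>4/5$.

All operators in the next proof change the momentum by $O(1/M)$. For these we write $Y\in\cS_j$, or $Y\in\cN_j$, if $\zeta(p)Y$ lies in $\cS(K_j,\theta_j)$, or in $\cN(K_j,\theta_j)$, for every $\zeta$. Lemma~\ref{le:bracket} applies to these classes after inserting a larger cut-off. By \eqref{eq:zeta}, $\cS_j\subset\cN_j$.

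We call $\chi\in C_0^\infty(\R^d)$ a \emph{Gevrey cut-off} if it is real and $|\hat\chi(r)|\lesssim e^{-c|r|^{1/2}}$ for some $c>0$. There are partitions of unity by such functions.

\begin{prop}\label{pr:J}
Let $\beta<1$ and let $\chi$ be a Gevrey cut-off supported in $B(p_0,1/8)$. There is a self-adjoint operator $J=\chi(p)+\sum_{j<n}U_j$ such that
\[
\{H_n,J\}=\{H_0,\chi(p)\}+\sum_{j<n}Z_j+O(1),
\]
where
\[
U_j\in\lambda_j\theta_j^{-1}\cS_j\cap\lambda_j\theta_j^{-1/2}\cN_j,\qquad Z_j\in K_j^{1-\beta}\theta_j^{1/2}\cN_j .
\]
Every term $Y$ in these formulas satisfies $Y=\mathbf 1_{B(p_0,1/4)}(p)Y$.
\end{prop}
\begin{proof}
\emph{Step 1: one frequency.} Let $W_j=V_{\le K_{j+1}}-V_{\le K_j}$. We construct a self-adjoint $S_j$ with band $(K_j,1/\theta_j)$ and $\|S_j\|\lesssim\lambda_j\tau_j$ such that, with $Q_j=W_j+\{H_{j+1},S_j\}$,
\begin{equation}\label{eq:SQ}
\tau_j^{-1}S_j,\ Q_j\ \in\ \lambda_j\cS_j\cap\lambda_j\theta_j^{1/2}\cN_j .
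\end{equation}
In this step we drop the index $j$ from the parameters and write $\tilde a=a_{\le K_{j+1}}$. Let $W^s$ be the result of applying to $W_j(x-2s\tilde a(x))$ a real, even, smooth frequency cut-off equal to $1$ for $K\le|k|\le4K$ and supported in $K/2\le|k|\le8K$. The commutator of this cut-off with $\tilde a$ is $O(1/K)$ on $L^\infty$. Hence for $0\le s\le\tau$,
\[
W^0=W_j,\qquad|W^s|\lesssim\lambda,\qquad|\partial_sW^s+2\tilde a\cdot\nabla W^s|\lesssim\lambda K\tau .
\]
Define
\[
S_j=\int_0^\tau(1-s/\tau)W^s(x+2sp)\,ds,\qquad A_j=\frac1\tau\int_0^\tau W^s(x+2sp)\,ds .
\]
By Lemma~\ref{le:average}, $\tau^{-1}S_j$ and $A_j$ lie in the class in \eqref{eq:SQ}. Integration by parts gives
\[
W_j+\{p^2,S_j\}=A_j-\int_0^\tau(1-s/\tau)(\partial_sW^s)(x+2sp)\,ds .
\]
Differentiating in $s$ shows that $\tilde a(x+2sp)-\tilde a(x)=\langle p\rangle O(s)$. So the right side equals $A_j+2\tilde a\cdot\nabla_xS_j+\langle p\rangle O(\lambda K\tau^2)$. On the other hand, Lemma~\ref{le:comm}\,i) and $\|S_j\|/\theta\lesssim\lambda K\tau^2$ give
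\[
\{D_{j+1}-p^2,S_j\}=-2\tilde a\cdot\nabla_xS_j+\langle p\rangle O(\lambda K\tau^2).
\]
Thus $W_j+\{D_{j+1},S_j\}-A_j=\langle p\rangle O(\lambda K\tau^2)$. This operator has band $(K,1/\theta)$, and $K\tau^2\le K^{-1/5}\le\theta^{1/2}$. By Bernstein's inequality it lies in $\lambda\theta^{1/2}\cS_j$.

It remains to treat $\{V_{\le K_{j+1}},S_j\}$. The dyadic piece of $V$ of frequency $K'\lesssim K$ lies in $(K')^{-\beta}\cS(K',\theta')$ for every $\theta'$. Apply Lemma~\ref{le:bracket} with $\theta'=\theta K/K'$ and sum over $K'$. The bounds for $S_j$ are multiplied by $CK^{1-\beta}/\theta\lesssim1/\tau$. This proves \eqref{eq:SQ}.

\emph{Step 2: the iteration.} Put
\[
J_0=\chi(p),\qquad U_j=\{S_j,J_j\},\qquad J_{j+1}=J_j+U_j,\qquad J=J_n .
\]
The total change of momentum is $O(1/M)$, which gives the support statement when $C_0$ is large.

The construction is linear in $\chi$, so we first run it with $J_0=e^{ir\cdot p}$. Then $U_i$ has band $(K_i,|r|+1/\theta_i)$. Let $y_j=|r|+\sum_{i<j}(|r|+1/\theta_i)\|U_i\|$. Since $K_i/\theta_j\le K_j/\theta_i$ for $i<j$, Lemma~\ref{le:bracket}\,i) gives
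\[
\|U_j\|\lesssim\lambda_j\theta_j^{-1}y_j\le\varepsilon_j\theta_jy_j,\qquad y_{j+1}\le(1+C\varepsilon_j\langle r\rangle)y_j .
\]
As $\varepsilon_j$ decreases geometrically, $y_j\le\exp(C\log^2(2+|r|))$. Using Bernstein's inequality and integrating against $\hat\chi(r)$, we obtain $U_j\in\lambda_j\theta_j^{-1}\cS_j\subset\varepsilon_j\theta_j\cS_j$ for $J_0=\chi(p)$.

Applying Lemma~\ref{le:bracket}\,ii) to each term of $J_j$ now shows that
\begin{equation}\label{eq:AJ}
A\in\cS_j\ \Rightarrow\ \{A,J_j\}\in K_j\cS_j,\qquad A\in\cN_j\ \Rightarrow\ \{A,J_j\}\in K_j\cN_j .
\end{equation}
With \eqref{eq:SQ} this gives $U_j\in\lambda_j\theta_j^{-1/2}\cN_j$.

\emph{Step 3: the commutator.} Let $X_j=\{H_j,J_j\}$ and $Y_j=\{H_{j+1},J_j\}$. Then $Y_j=X_j+\{W_j+D_{j+1}-D_j,J_j\}$, and the Jacobi identity gives
\[
X_{j+1}=X_j+\{D_{j+1}-D_j,J_j\}+Z_j,\qquad Z_j=\{Q_j,J_j\}+\{S_j,Y_j\}.
\]
Note that $D_{j+1}-D_j\in K_j^{-1}\cS_j$. By \eqref{eq:AJ}, the statement ``$Y_j\in K_j^s\cS_j$ for all $j$'' holds with $s=1$. If it holds for some $s$, then $\{S_j,Y_j\}\in\varepsilon_jK_j^s\cS_j$. Summing the recursion, with \eqref{eq:H0}, shows that it then holds for $\max(1-\beta,s+4/5-\beta)$. After finitely many repetitions we get $Y_j\in K_j^{1-\beta}\cS_j$. Now \eqref{eq:SQ}, \eqref{eq:AJ} and Lemma~\ref{le:bracket} give $Z_j\in K_j^{1-\beta}\theta_j^{1/2}\cN_j$.

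Finally,
\[
\sum_{j<n}\{D_{j+1}-D_j,J_j\}=\{D_n-D_0,\chi(p)\}+\sum_{i<n}\{D_n-D_{i+1},U_i\}.
\]
Here $D_n-D_i=c\cdot p+p\cdot c+c'$, with $c,c'$ uniformly Lipschitz and $|c|\lesssim1/K_i$. By Lemma~\ref{le:comm}\,i), the terms on the right are $O(1)$ and $O(\varepsilon_i)$. Their sum is therefore $O(1)$.
\end{proof}

If $\beta=1$ we simply put $J=\chi(p)$.

\section{Auxiliary estimates}\label{s:aux}
We keep the parameters \eqref{eq:param} and write $R=R(i\eta)$. We compare $R$ with a resolvent in which particles are absorbed once their momentum has moved away from a given $p_0$. Only finitely many $p_0$, depending on $d$ alone, will be used.

Choose a real $G\in C_0^\infty(\R^d)$ that vanishes on $B(p_0,1/4)$ and has no zeros on the unit sphere outside $B(p_0,1/3)$. Let $e$ be a unit vector with $p_0=|p_0|e$. By compactness, $e\cdot p+CG(p)^2+C(p^2-1)^2\ge1/4$ for some $C$. Hence, if $c_0$ is small,
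\begin{equation}\label{eq:garding}
\|v\|^2\lesssim|\langle v,e\cdot Pv\rangle|+\|G(p)v\|^2+\|Hv\|^2 .
\end{equation}
Put $H'=H-iG(p)^2$, $R'(z)=(H'-z)^{-1}$ and $R'=R'(i\eta)$. The estimates of this section also hold, with the same proofs, when both $R$ and $R'$ are replaced by their adjoints.

\begin{lemma}\label{le:window}
If $\max(\eta,h^{2/5})\le\theta\le1$, then for periodic $Y$
\[
\eta^{1/2}\|R'Y\|_2\lesssim\theta^{1/2}\big(\|R(i\theta)Y\|_2+\theta\|R(i\theta)\nabla_pY\|_2\big).
\]
In particular, $\eta^{1/2}\|R'Y\|_2\lesssim1$ for $Y\in\cN(K,\theta)$ and for $Y=\zeta(p)$.
\end{lemma}
\begin{proof}
Fix $y\in\R^d$. Let $s=\theta e\cdot(x-y)/h$, $w=\langle s\rangle^{-1}$ and $q=\arctan s$. We first prove
\begin{equation}\label{eq:kato}
\|R'f\|^2\lesssim(\eta\theta)^{-1}\|f/w\|^2 .
\end{equation}
It suffices to do this for $\theta$ below a small constant. Let $u=R'f$, $v=wu$ and $I=\|v\|\,\|f/w\|$. The imaginary part of $\langle u,f\rangle$ gives
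\[
\eta\|u\|^2+\|Gu\|^2\le I .
\]
We have $i[H,q]=2\theta w(e\cdot P)w$, and Schur's test gives $\|[G,q]u\|+\|[G,w]u\|\lesssim\theta\|v\|$. So the imaginary part of $\langle qu,f\rangle$ gives
\[
\theta|\langle v,e\cdot Pv\rangle|\lesssim I+\theta^2\|v\|^2 .
\]
Next, $Hv=w(f+iG^2u+i\eta u)+[H,w]u$, and $\|[H,w]u\|\lesssim\theta(\|Hv\|+\|v\|)$. Hence
\[
\|Gv\|^2+\|Hv\|^2\lesssim\|f\|^2+I+\theta^2\|v\|^2 .
\]
Inserting these bounds in \eqref{eq:garding} gives $\|v\|\lesssim\theta^{-1}\|f/w\|$. Since $\eta\|u\|^2\le I$, \eqref{eq:kato} follows.

Apply \eqref{eq:kato} to the kernel $Z(\cdot,y)$ of a periodic operator and integrate over $y\in Q$. This gives
\[
\|R'Z\|_2\lesssim(\eta\theta)^{-1/2}(\|Z\|_2+\theta\|\nabla_pZ\|_2).
\]
Take $Z=R'(i\theta)Y$. Then $R'Y=Z+i(\eta-\theta)R'Z$ and $\nabla_pZ=R'(i\theta)\nabla_pY+O(\theta^{-1})Z$. It remains to show that $R'(i\theta)=O(1)R(i\theta)$. Since $[H,G]=O(h^\beta)$,
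\[
\|(H+iG^2+i\theta)u\|^2\ge\|Hu\|^2+2\theta\|Gu\|^2+\theta^2\|u\|^2-Ch^\beta\|Gu\|\|u\| .
\]
As $h^\beta\ll\theta^{3/2}$, the right side is at least $\frac12\|(H+i\theta)u\|^2$. Taking adjoints finishes the proof.
\end{proof}

From now on we write
\[
A\equiv B\qquad\text{if}\qquad\eta^{1/2}\|A-B\|_2\lesssim t^\beta M^{-1/4}.
\]
Since $\delta$ is small, the fixed positive powers of $t$ and $\eta$ occurring below absorb the accompanying powers of $M$.

\begin{lemma}\label{le:high}
We have $R'[H-H_n,J]R\equiv0$.
\end{lemma}
\begin{proof}
Let $\sigma=\eta^{2/5}$, and let $c$ be a periodic function with frequencies $|k|\ge K_n$. Let $f$ be a Schwartz function with $\hat f\in C_0^\infty$. We claim that
\begin{equation}\label{eq:RcR}
\|R(i\sigma)cf(p)R(i\sigma)\|_2^2\lesssim\sigma^{-3}(M\sigma)^{s_d}\|c\|_\infty^2 .
\end{equation}
Use Lemma~\ref{le:freeze} with $\theta=\sigma$ and $\ell\asymp h/\sigma$. The kernel of $f(p)$ is supported within $O(h)$ of the diagonal. We may therefore insert a larger cut-off $\omega_y'$ after $f(p)$ and freeze the right resolvent too. This bounds the left side of \eqref{eq:RcR} by
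\[
C\ell^{-d}\sup_y\int|\widehat{\omega_yc}(k)|^2\int|R_y(p+hk)f(p)R_y(p)|^2dp\,dk .
\]
We have
\[
|R_y(p+hk)R_y(p)|\le\frac{|R_y(p+hk)|+|R_y(p)|}{|H_y(p+hk)-H_y(p)-i\sigma|},
\]
and $H_y(p+hk)-H_y(p)$ is affine in $p$ with gradient $2hk$. Summing \eqref{eq:slab} over dyadic slabs bounds the inner integral by $C\sigma^{-3}\min(1,(\ell|k|)^{-1})^{s_d}$. Now \eqref{eq:tail} and $\ell K_n\asymp1/(M\sigma)$ give \eqref{eq:RcR}.

Let $\tilde P=p-a_{\le K_n}$ and $a_>=a_{>K_n}$. Then
\[
H-H_n=V_{>K_n}-\tilde P\cdot a_>-a_>\cdot\tilde P+a_>^2 .
\]
The last term is $O(M^2h^2)$, and its contribution is $\equiv0$ by Lemma~\ref{le:window} with $\theta=1$. The rest of $[H-H_n,J]$ is a sum of terms $cB$ and $B^*c$. Here $B$ is $J$ or $\tilde P_jJ$, and $c$ is a multiple of $V_{>K_n}$, of $h\dv a_>$, or of a component of $a_>$. Thus $|c|\lesssim Mh^\beta$.

By Lemma~\ref{le:comm} and Proposition~\ref{pr:J},
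\[
\|[H,J]\|\lesssim h^\beta+\sum_{j<n}(hK_j+h^{2/5})K_j^{2/5-\beta}\lesssim\sigma,\qquad\|\nabla_pJ\|+\|[H,\nabla_pJ]\|\lesssim1 .
\]
Also $[H,a_{\le K_n}]=O(h)\langle p\rangle$. So $B$ and $\sigma\nabla_pB$ are bounded, are localised to bounded momenta, and commute with $H$ up to $O(\sigma)$. Choose $f$ without zeros near these momenta. Then both $BR(i\sigma)$ and $\sigma\nabla_p(BR(i\sigma))$ have the form $f(p)R(i\sigma)O(1)$.

Now write $R=R(i\sigma)O(\sigma/\eta)$ and apply Lemma~\ref{le:window} with $\theta=\sigma$ to $Y=cBR(i\sigma)$. By \eqref{eq:RcR},
\[
\eta^{1/2}\|R'cBR\|_2\lesssim\eta^{-1}Mh^\beta(M\sigma)^{s_d/2}\le t^\beta M^{3/2}\eta^{\beta-1+s_d/5}.
\]
The exponent of $\eta$ is positive by Assumption~\ref{ass:model}, so $R'cBR\equiv0$. The terms $B^*c$ are treated in the same way, using the adjoint of \eqref{eq:RcR}.
\end{proof}

Fix a Gevrey cut-off $\chi_*$ equal to $1$ for $|p|\le4$. The next result says that only the low frequencies of the potentials matter for the change of momentum.

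\begin{prop}\label{pr:key}
We have $\|\Pi R\|_2\lesssim\eta^{-1/2}$. Moreover, for $\chi=p_j\chi_*(p)$,
\[
[\chi,R]\equiv R[H_0,\chi]R,\qquad\|[\chi,R]\|_2\lesssim\eta^{-1/2}t^{1/2}.
\]
\end{prop}
\begin{proof}
Choose a finite family $\mathcal F$ of Gevrey cut-offs, each supported in a ball of radius $1/8$, with two properties: $\chi_*=\sum_\nu\chi_\nu$ with $\chi_\nu\in\mathcal F$, and each $p_j\chi_*$ is a linear combination of squares of members of $\mathcal F$. The second is arranged by polarisation.

Let $\chi\in\mathcal F$, with associated $R'$ and $J=\chi+U$. Since $GJ=0$, we have $JR-R'J=R'[H,J]R$. If $\beta<1$, Proposition~\ref{pr:J} and Lemma~\ref{le:window} give $\|U\|\lesssim t^{2/5}$ and
\begin{align*}
\eta^{1/2}\|R'U\|_2&\lesssim\sum_jt^{1/2}K_j^{1/2-\beta}\lesssim t^\beta M^{-1/4},\\
\sum_j\eta^{1/2}\|R'hZ_jR\|_2&\lesssim\sum_j\big(tK_j^{4/5-\beta}+t^{1/2}K_j^{1/2-\beta}\big)\lesssim t^\beta M^{-1/4}.
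\end{align*}
The $O(1)$ term in that proposition contributes $O(t)$, which is also acceptable. If $\beta=1$, none of these terms is present. With Lemma~\ref{le:high}, \eqref{eq:H0} and \eqref{eq:K0} we get
\begin{equation}\label{eq:JR}
JR-R'J\equiv R'[H_0,\chi]R,\qquad\eta^{1/2}\|R'[H_0,\chi]R\|_2\lesssim t^\beta M^{1/5}.
\end{equation}
In particular $\|JR\|_2\lesssim\eta^{-1/2}$. By Lemma~\ref{le:comm}\,iii),
\[
\|R\Pi\|_2\le\sum_\nu\|J_\nu R\|_2+C(t^{2/5}+h^\beta)\|R\Pi\|_2 .
\]
For large $C_0$ the last term can be absorbed, which proves the first claim.

Let $\mathfrak m=\max_{\chi\in\mathcal F}\eta^{1/2}\|\chi R-R'\chi\|_2$, which is finite, and write
\[
UR=U(1-\chi_*)R+\sum_\nu UR_\nu'\chi_\nu+\sum_\nu U(\chi_\nu R-R_\nu'\chi_\nu).
\]
The bound for $R'U$ holds equally for $(R'_\nu)^*U$, so $UR_\nu'\equiv0$. It also implies $U\equiv0$, since $U$ is localised to bounded momenta. Splitting $R=\Pi R+(1-\Pi)R$ and using Lemma~\ref{le:comm}\,iii) then gives $U(1-\chi_*)R\equiv0$. Hence
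\[
\eta^{1/2}\|UR\|_2\lesssim t^\beta M^{-1/4}+t^{2/5}\mathfrak m .
\]
Together with \eqref{eq:JR}, this gives first $\mathfrak m\lesssim t^\beta M^{1/5}$ and then $UR\equiv0$. Applying the same argument to the adjoint resolvents, we obtain
\[
\chi R-R'\chi\equiv R'[H_0,\chi]R,\qquad R\chi-\chi R'\equiv-R[H_0,\chi]R' .
\]
Consequently
\[
[\chi^2,R]=\chi(\chi R-R'\chi)-(R\chi-\chi R')\chi\equiv\chi R'[H_0,\chi]R+R[H_0,\chi]R'\chi .
\]
This gives $\eta^{1/2}\|[\chi^2,R]\|_2\lesssim t^\beta M^{1/5}\le t^{1/2}$. On the right we may replace $\chi R'$ by $R\chi$ and $R'\chi$ by $\chi R$, at a cost $\eta^{-1/2}(t^\beta M^{1/5})^2$. The result is $R[H_0,\chi^2]R$. The proposition follows by linearity.
\end{proof}

\section{Local model problem}\label{s:model}
Fix real $\psi,\tilde\psi\in C_0^\infty((-\frac12,\frac12))$ with $\psi=1$ near $0$ and $\tilde\psi\psi=\psi$. Put $\Psi=\psi(H)$, $\cR=\Psi R$ and $\tilde\cR=\tilde\psi(H)R$. The Helffer--Sj\"ostrand formula gives $\nabla_p\Psi=O(1)$ and $[\zeta(p),\Psi]=O(h^\beta)$. It also gives $[c,\Psi]=O(h^\beta)$ for $c$ bounded in $\cC^\beta$, after replacing $c$ by $c_{\le1/h}$. The same holds for $\tilde\psi(H)$.

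Let $\pi=p\chi_*(p)-a_{\le K_0}\in\cS(K_0,1)$. By \eqref{eq:smooth} and Lemma~\ref{le:comm}\,iii),
\begin{equation}\label{eq:pi}
(P-\pi)\Pi=O(K_0^{-\beta}),\qquad(P^2-\pi^2)\Pi=O(K_0^{-\beta}).
\end{equation}

The next lemma gains a factor $M^{-1}$ over H\"older's inequality. It uses that all resolvents are taken at the same point.

\begin{lemma}\label{le:word}
If $N\ge3$ and $B_1,\dots,B_N\in\cS(K_0,1)$, then
$|\tr(B_1\cR\cdots B_N\cR)|\lesssim\eta^{1-N}M^{-1}$.
\end{lemma}
\begin{proof}
Keep $B_k$, $\pi$ and $M$ fixed. Let $F(y)$ be the trace with all resolvents taken at $iy$, where $\eta\le y\le1/C_0$. Proposition~\ref{pr:key} at height $y$ gives
\[
\|\cR\|_2+\|\tilde\cR\|_2\lesssim y^{-1/2},\qquad\|[\pi,\cR]\|_2\lesssim y^{-1/2}(h/y)^{1/2}.
\]
We estimate every trace below by putting two factors in $\|\cdot\|_2$ and the others in operator norm. By \eqref{eq:pi},
\[
\partial_y\cR=i\cR\tilde\cR,\qquad\nabla_p\cR=-2\cR\pi\tilde\cR+O(y^{-1}+M^{-1}y^{-2}).
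\]
Let $E_j=-(V_{\le K_0})^{-1}\pi_j$. Expanding $\sum_j\tr\nabla_{p_j}(E_jB_1\cR\cdots B_N\cR)=0$ gives
\[
\sum_{j=1}^d\sum_{k=1}^N\tr\big(E_jB_1\cR\cdots B_k(\cR\pi_j\tilde\cR)\cdots B_N\cR\big)=O\big(y^{-N}(y+M^{-1})\big).
\]
Move $\pi_j$ to the left until it meets $E_j$. By Lemma~\ref{le:bracket}, $[\pi_j,B_k]=O(hK_0)=O(M^{-1})$, so the error is $O(y^{-N}(M^{-1}+(h/y)^{1/2}))$.

By cyclicity, $E\cdot\pi$ now stands to the right of a factor $\cR$ or $\tilde\cR$. From $P^2=H-V$, $\cR H=O(1)$ and \eqref{eq:pi} we get $\cR\,E\cdot\pi=\cR+O(1+M^{-1}y^{-1})$, and likewise for $\tilde\cR$. Therefore
\[
|F'(y)|\lesssim y^{-N}\big(M^{-1}+y+(h/y)^{1/2}\big).
\]
Integrate from $y=1/C_0$, where $F=O(1)$, and use $\eta+t^{1/2}\lesssim M^{-1}$.
\end{proof}

From now on $m=d+2$.

\begin{thm}\label{thm:model}
Under Assumption~\ref{ass:model} we have $\tr\langle H/h\rangle^{-m}\lesssim h$. For smooth periodic $\varphi$,
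\[
\Big|\tr[\varphi g_\gamma(H)]-\frac1{(2\pi)^d}\int_{Q\times\R^d}g_\gamma(p^2+V)\varphi\,dx\,dp\Big|\lesssim h^{\min(1+\gamma,2\beta)}.
\]
\end{thm}
\begin{proof}
The first claim follows from Proposition~\ref{pr:key} with $\eta=C_0h$. For the second we may take $\varphi$ real.

\emph{Step 1: a differential equation.} Let $b$ be smooth and periodic, $A_j=\frac12(bP_j+P_jb)$ and $R=R(z)$. In this step, sums run over $j$ and over $k,l\ge1$ with $k+l=m+1$. Since $\nabla_pR=-2RPR$, the identity $\sum_j\tr\nabla_{p_j}(A_jR^m)=0$ reads
\[
d\tr(bR^m)=2\sum\tr(A_jR^kP_jR^l).
\]
By cyclicity, the right side equals $m\sum_j\tr((A_jP_j+P_jA_j)R^{m+1})+\mathcal T$, where
\[
\mathcal T=\sum\tr\big([A_j,R^k][P_j,R^l]\big).
\]
Now $\sum_j(A_jP_j+P_jA_j)=bP^2+P^2b+\frac12h^2\Delta b$ and $P^2=H-V$. Hence
\begin{equation}\label{eq:virial}
(d-2m)\tr(bR^m)+2m\tr(b(V-z)R^{m+1})=\tfrac m2h^2\tr(\Delta b\,R^{m+1})+\mathcal T .
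\end{equation}

Let $z$ move from $-\infty$ to $-2$, then along the quarter circle to $2i$, and then down to $iC_0h$. Fix $z_1$ on this path with $|z_1|\le2$. Let $\tilde V=V_{\le1/h}$ and put
\[
b=\varphi\,(\tilde V-z_1)^{d/2-m}(\tilde V-z)^{m-1-d/2},\qquad\Phi(z)=\tr(b(\tilde V-z)R^m).
\]
Then $\Phi(z_1)=\tr(\varphi R(z_1)^m)$. Expanding $R$ around $(p^2-z)^{-1}$ gives
\[
\Phi(-\infty)=\frac1{(2\pi)^d}\int_{Q\times\R^d}\varphi\,(p^2+\tilde V-z_1)^{-m}dx\,dp .
\]
The function $\tilde V-V$ is $O(h^\beta)$ and has frequencies $|k|\ge1/h$. So it equals $h\dv c$ with $c$ periodic and $|c|\lesssim h^\beta$. By Taylor's formula and an integration by parts, replacing $\tilde V$ by $V$ in $\Phi(-\infty)$ costs $O(h^{2\beta})$.

Let $L=\langle z\rangle^{m-1-d/2}$. Then $\|b\|_{\cC^\beta}\lesssim L$ and $|\nabla^lb|\lesssim Lh^{\beta-l}$ for $l\ge1$. By \eqref{eq:virial},
\begin{equation}\label{eq:Phi}
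2\Phi'(z)=\tr\big((h\dv c_1+c_2)R^{m+1}\big)+\mathcal T,
\end{equation}
where $c_1=\frac m2h\nabla b+2mbc=O(Lh^\beta)$ and $c_2=-2mh\nabla b\cdot c=O(Lh^{2\beta})$.

\emph{Step 2: estimates of $\Phi'$.} Let $X=[H,A_j]$ and $Y=[H,P_j]$, understood as forms. Splitting $V=\tilde V+(V-\tilde V)$ and using $[P_j,P_k]=O(h)$, we get
\[
\langle H\rangle^{-1/2}X\langle H\rangle^{-1/2}=O(Lh^\beta),\qquad\langle H\rangle^{-1/2}Y\langle H\rangle^{-1/2}=O(h^\beta).
\]
The term with $c_1$ in \eqref{eq:Phi} equals $-i\tr(c_1\cdot[P,R^{m+1}])$, and $[P_j,R^{m+1}]$ is the sum of $R^kYR^l$ over $k,l\ge1$ with $k+l=m+2$. Likewise, $\mathcal T$ is a finite sum of terms
\[
\tr(R^{k+2}XR^{l+2}Y),\qquad k,l\ge0,\quad k+l=m-1 .
\]
For $|z|\ge1/C_0$ on the path we have $\langle H\rangle R=O(1)$ and $\|R\|_{m+1}^{m+1}\lesssim|z|^{d/2-m-1}$. Hence
\begin{equation}\label{eq:large}
|\Phi'(z)|\lesssim h^{2\beta}|z|^{-2}.
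\end{equation}

Now let $z=i\eta$ with $C_0h\le\eta\le1/C_0$. Split each power as $R^k=\cR^k+O(1)\langle H\rangle^{-k}$, and use $\|\cR\|_2\lesssim\eta^{-1/2}$ and $\|\Psi\|_1\lesssim1$. Up to $O(h^{2\beta}\eta^{-m-1})$, only the terms
\begin{equation}\label{eq:Tmain}
\tr\big(\cR^k\;\Psi[A_j,R]\Psi\;\cR^l\;\Psi[P_j,R]\Psi\big),\qquad k+l=m-1,
\end{equation}
remain in \eqref{eq:Phi}. Let $b_0=b_{\le K_0}$, $b_1=b_0(a_j)_{\le K_0}$ and $\chi=p_j\chi_*(p)$. By \eqref{eq:pi}, \eqref{eq:K0} and Proposition~\ref{pr:key},
\[
\Psi[A_j,R]\Psi\equiv\Psi[b_0\chi-b_1,R]\Psi\equiv b_0\cR[H_0,\chi]\cR+\cR[H,b_0]\cR\chi-\cR[H,b_1]\cR .
\]
In $[H,b_i]=-2ih\nabla b_i\cdot P-h^2\Delta b_i$ we may replace $P$ by $\pi$. So, modulo $\equiv$, the operator $\Psi[A_j,R]\Psi$ is a sum of terms
\[
hK_0^{1-\beta}B\cR B'\cR B'',\qquad B,B',B''\in\cS(K_0,1).
\]
Each has $\|\cdot\|_2$-norm $\lesssim\eta^{-1/2}t^\beta M^{1/5}$. Taking $b=1$ gives the same statement for $\Psi[P_j,R]\Psi$.

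Insert these decompositions in \eqref{eq:Tmain}. Terms containing an error factor are $O(\eta^{-m}t^{2\beta}M^{1/5-1/4})$ by H\"older's inequality. The others are $O(\eta^{-m}t^{2\beta}M^{2/5-1})$ by Lemma~\ref{le:word} with $N=m+3$. Thus, with $\epsilon=\delta/20$,
\begin{equation}\label{eq:small}
|\Phi'(i\eta)|\lesssim\eta^{-m}(h/\eta)^{2\beta}\big(\eta^\epsilon+(h/\eta)^\epsilon\big).
\end{equation}

\emph{Step 3: a contour integral.} Define the signed measure
\[
\nu(I)=\tr[\varphi\mathbf 1_I(H)]-(2\pi)^{-d}\int_{Q\times\R^d}\mathbf 1_I(p^2+V)\varphi\,dx\,dp .
\]
It is supported in $(-3/2,\infty)$, and $\int\langle\lambda/h\rangle^{-m}d|\nu|\lesssim h$. Integrating \eqref{eq:large} and \eqref{eq:small} along the path gives, with $\eta=|z_1|$,
\begin{equation}\label{eq:stieltjes}
\Big|\int(\lambda-z_1)^{-m}d\nu(\lambda)\Big|\lesssim\eta^{1-m}(h/\eta)^{2\beta}\big(\eta^\epsilon+(h/\eta)^\epsilon\big).
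\end{equation}
The same bound holds at $\bar z_1$.

Let $q$ be the multiple of $(-z)^{\gamma+m-1}$ with $q^{(m-1)}(z)=(-z)^\gamma$. Let $\Gamma$ be the positively oriented boundary of $\{|z|<2,\ \operatorname{Re}z<0\}$ with the segment $[-iC_0h,iC_0h]$ removed. Set
\[
g^h(\lambda)=\frac{(m-1)!}{2\pi i}\int_\Gamma q(z)(z-\lambda)^{-m}dz .
\]
Then $|g_\gamma-g^h|\lesssim h^\gamma\langle\lambda/h\rangle^{-m}$ for $\lambda>-3/2$. For $|\lambda|\ge C_0h/2$ this follows from Cauchy's formula by estimating the missing segment. For the other $\lambda$, deform $\Gamma$ into the left half of the circle $|z|=C_0h$. By \eqref{eq:stieltjes},
\[
\Big|\int g_\gamma\,d\nu\Big|\lesssim h^{1+\gamma}+h^{2\beta}+h^{2\beta}\int_{C_0h}^2\eta^{\gamma-2\beta}\big(\eta^\epsilon+(h/\eta)^\epsilon\big)d\eta .
\]
This is $\lesssim h^{\min(1+\gamma,2\beta)}$, also when $1+\gamma=2\beta$.
\end{proof}

We now pass to operators that agree with $H$ only locally.

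\begin{lemma}\label{le:local}
Let $h\in(0,1]$, and let $H=(p-a)^2+V$ be periodic with $|a|+|\nabla a|\le1$ and $|V|\le2$. Let $\cH$ be self-adjoint, bounded from below, and equal to $H$ on $C_0^\infty(B(0,1/3))$. If $|\varphi|\le1$ and $\supp\varphi\subset B(0,1/6)$, then $h^d|\Tr[\varphi g_\gamma(\cH)]|\lesssim1$ and
\[
h^d\big|\Tr[\varphi g_\gamma(\cH)]-\Tr[\varphi g_\gamma(H)]\big|\lesssim h^\gamma\tr\langle H/h\rangle^{-m}+h^2 .
\]
The constants do not depend on the lower bound of $\cH$.
\end{lemma}
\begin{proof}
We may assume $\varphi\ge0$. Let $\rho_{\cH}(I)=h^d\|\mathbf 1_I(\cH)\varphi^{1/2}\|_\HS^2$, and define $\rho_H$ likewise. We use the variable $k=\sqrt{\lambda+4}$, which is imaginary for $\lambda<-4$. On $\supp\rho_H$ we have $k\ge1$, and $\int k^{-d-1}d\rho_H\lesssim1$.

The equation $\partial_s^2u+(H+4)u=0$ has propagation speed $h$. Take $f\in C_0^\infty(B(0,1/6))$ and $|s|\le1/(10h)$. Then $\cos(s\sqrt{H+4})f$ lies in $W^{2,2}$ and has compact support in $B(0,1/3)$. So it also solves the equation for $\cH$, and by uniqueness it equals $\cos(s\sqrt{\cH+4})f$. It follows that
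\begin{equation}\label{eq:wave}
F(\sqrt{\cH+4})\varphi^{1/2}=F(\sqrt{H+4})\varphi^{1/2}
\end{equation}
for even $F$ with $\hat F$ continuous and supported in $|s|\le1/(10h)$.

Choose an even $F_0$ with $0\le\hat F_0\in C_0^\infty((-\frac1{10},\frac1{10}))$ and $\hat F_0>0$ on $[-\frac1{20},\frac1{20}]$. Take Hilbert--Schmidt norms in \eqref{eq:wave}, for $F=F_0(\cdot/h)$ and for $F=F_0(\cdot/\Lambda)$ with $\Lambda\ge1$. This gives
\begin{equation}\label{eq:neg}
\int_{\lambda<-4}e^{|k|/(20h)}d\rho_{\cH}\lesssim h^2,\qquad\rho_{\cH}(\{0\le k\le\Lambda\})\lesssim\Lambda^{d+1}.
\end{equation}
The first claim follows. Moreover, \eqref{eq:wave} now implies $\int F\,d\rho_{\cH}=\int F\,d\rho_H$ whenever in addition $F=O(\langle k\rangle^{-2m})$ on $\R$.

Let $F^h$ be the convolution on $\R$ of $g_\gamma(k^2-4)$ with $h^{-1}F_1(\cdot/h)$, where $\hat F_1\in C_0^\infty((-\frac1{20},\frac1{20}))$ is even and equals $1$ near $0$. Choose an even $F_2\asymp\langle\cdot\rangle^{-2m}$ with Fourier support in the same interval, by convolving $\langle\cdot\rangle^{-2m}$ with a non-negative Schwartz function of that type. All higher moments of $F_1$ vanish, so for real $k$
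\[
|g_\gamma(k^2-4)-F^h(k)|\lesssim F^\sharp(k):=h^\gamma\sum_\pm F_2\big((k\pm2)/h\big)\lesssim h^\gamma\langle\lambda/h\rangle^{-m}.
\]
For imaginary $k$, all of $g_\gamma$, $F^h$, $F^\sharp$ are $O(e^{|k|/(20h)})$. Both $F^h$ and $F^\sharp$ have the same integral against $\rho_{\cH}$ as against $\rho_H$. With \eqref{eq:neg} we conclude that $|\int g_\gamma\,d(\rho_{\cH}-\rho_H)|\lesssim\int F^\sharp d\rho_H+h^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{s:main}
Call a problem \emph{normalised} if $\mu=1$, $\Omega=B(0,1)$, $\supp\varphi\subset B(0,1/6)$, and if the semiclassical parameter $h$, the norms of $\nabla a$ in $L^\infty(\Omega)$ and of $V$ in $\cC^\alpha(\Omega)$, and the derivatives of $\varphi$ are $\lesssim1$.

We will repeatedly decompose with respect to a slowly varying length $l(x)$. By \cite[Theorem~1.4.10]{H2} there is a partition of unity on $\supp\varphi$ with $\supp\varphi_k\subset B(x_k,l_k/6)$, where $l_k=l(x_k)$, such that $|\nabla^i\varphi_k|\lesssim l_k^{-i}$ and these balls have bounded overlap. For the $k$-th piece we remove $a(x_k)$ by a gauge transformation, dilate $B(x_k,l_k)$ to $B(0,1)$, and divide the operator by a number $f_k^2$. The new data are
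\[
h_k=\frac h{l_kf_k},\qquad V_k(x)=\frac{V(x_k+l_kx)}{f_k^2},\qquad a_k(x)=\mu\,\frac{a(x_k+l_kx)-a(x_k)}{f_k}.
\]
If $\cE_k$ is the remainder \eqref{eq:E} of the new problem, then
\begin{equation}\label{eq:sum}
\cE\le\sum_kl_k^df_k^{d+2\gamma}\cE_k .
\end{equation}
To apply Section~\ref{s:model}, we cut off the potentials to constants between the radii $1/3$ and $1/2$ and extend them periodically.

Every normalised problem has $\cE\lesssim1$, by Lemma~\ref{le:local} after division by a large constant. This settles the case $h\gtrsim1$. Steps 1--3 concern normalised problems.

\medskip\noindent\emph{Step 1: $\alpha\le1$ and $|V|\gtrsim1$ on $\Omega$.} Choose $\beta\ge\alpha$, allowed in Assumption~\ref{ass:model}, such that
\[
\kappa\le\frac\alpha\beta\min(1+\gamma,2\beta).
\]
This is possible by \eqref{eq:kappa}. For $d=2$ take $\beta=1$ and note that $\kappa_*\le\alpha(1+\gamma)$. For $d\ge3$ take $\beta=\alpha$ if $\alpha>4/5$, and $\beta$ close to $4/5$ otherwise. If $\alpha=1$, every $\kappa\le1+\gamma$ is allowed in this step.

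Use $l=ch^{1-\alpha/\beta}$ with $c$ small, and $f_k^2=|V(x_k)|$. Then $h_k\asymp c^{-1}h^{\alpha/\beta}$ and
\[
|V_k(x)-V_k(y)|\lesssim l^\alpha|x-y|^\alpha\lesssim c^\beta(|x-y|+h_k)^\beta .
\]
If $V(x_k)<0$, the periodic extension satisfies Assumption~\ref{ass:model} for small $h$. Theorem~\ref{thm:model} and Lemma~\ref{le:local} give $\cE_k\lesssim h_k^{\min(1+\gamma,2\beta)}$. If $V(x_k)>0$, the periodic operator is at least $1/2$ and the Weyl term vanishes, so Lemma~\ref{le:local} gives $\cE_k\lesssim h_k^2$. Hence $\cE\lesssim h^\kappa$ by \eqref{eq:sum}.

\medskip\noindent\emph{Step 2: $\alpha\le1$.} Take
\[
l=c\big(|V|^{1/\alpha}+h^{2/(2+\alpha)}\big),\qquad f_k^2=l_k^\alpha .
\]
For small $c$ this length is slowly varying and the new problems are normalised. Each has either $h_k\gtrsim1$ or $|V_k|\gtrsim1$ on $B(0,1)$. Thus $\cE_k\lesssim h_k^\kappa$, and
\begin{equation}\label{eq:int}
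\cE\lesssim h^\kappa\int_{B(0,1/2)}l(x)^{\frac12(\alpha(d+2\gamma)-\kappa(2+\alpha))}dx .
\end{equation}
The exponent is non-negative when $\kappa\le\kappa_*$, and then $\cE\lesssim h^\kappa$. For $\alpha=1$, \eqref{eq:int} holds for all $\kappa\le1+\gamma$ and reads
\begin{equation}\label{eq:lip}
\cE\lesssim h^\kappa\int_{B(0,1/2)}(|V|+h^{2/3})^{(d+2\gamma-3\kappa)/2}dx .
\end{equation}

\medskip\noindent\emph{Step 3: $1<\alpha\le2$.} Take $l=cL$ and $f_k^2=l_k^\alpha$, where
\[
L=|V|^{1/\alpha}+|\nabla V|^{1/(\alpha-1)}+h^{2/(2+\alpha)} .
\]
On $B(x,l(x))$ the oscillation of $V$ is $\lesssim cL(x)^\alpha$, and that of $\nabla V$ is $\lesssim(cL(x))^{\alpha-1}$. So for small $c$ the length is slowly varying and the new problems are normalised. According to which term of $L(x_k)$ is largest, one of the following holds on $B(0,1)$: $|V_k|\gtrsim1$; some directional derivative of $V_k$ is $\gtrsim1$; or $h_k\gtrsim1$.

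In the first two cases, the set $\{|V_k|\le s\}$ has measure $\lesssim s$. The exponent in \eqref{eq:lip} exceeds $-1$ unless $d=\kappa=2$, when it equals $-1$. Hence $\cE_k\lesssim h_k^\kappa$ in all three cases, with a factor $\log(2+1/h)$ if $d=\kappa=2$. Summation gives \eqref{eq:int} again, and so $\cE\lesssim h^\kappa$, with the same exception.

\medskip\noindent\emph{Step 4: the general case.} For the original problem take $l=c/\langle\mu\rangle$ and $f_k=1$, with $c\le1$ small compared with the distance from $\supp\varphi$ to $\partial\Omega$. The new problems are normalised, and $h_k\asymp\langle\mu\rangle\hbar$. Steps 2 and 3 and \eqref{eq:sum} give \eqref{eq:main}. \qed

\section{Proof of Theorem~\ref{thm:opt}}\label{s:opt}
Each bound on $\kappa$ comes from one example.

\medskip\noindent\emph{The bound $\kappa\le1+\gamma$.} This is the classical example $-\hbar^2\Delta+|x|^2-E$ with $E$ near $1$. Removing $\varphi$ changes the trace by $O(\hbar^\infty)$. Take the second difference in $E$, with step $\epsilon\hbar$, at an eigenvalue of the oscillator near $1$. This eigenvalue has multiplicity $\asymp\hbar^{1-d}$ and contributes an amount of size $\epsilon^\gamma\hbar^{1+\gamma-d}$. The other eigenvalues, which are spaced by $2\hbar$, and the Weyl term contribute $O(\epsilon^2\hbar^{1+\gamma-d})$. For small fixed $\epsilon$ we get $\cE\gtrsim\hbar^{1+\gamma}$ at one of the three energies.

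\medskip\noindent\emph{The bound $\kappa\le\alpha(d+2\gamma)/(2+\alpha)$.} Let
\[
W(x)=\frac16-\frac{\cos x_1}{2+\cos x_1}.
\]
The positive function $2+\cos x_1$ solves $(-\Delta+W)u=u/6$. Hence $-\Delta+W\ge1/6$, although $W(0)<0$. Put $l=\hbar^{2/(2+\alpha)}$ and $V=l^\alpha W(x/l)$, which is bounded in $\cC^\alpha$. Then $-\hbar^2\Delta+V$ is unitarily equivalent to $l^\alpha(-\Delta+W)$, so the trace vanishes. The phase-space integral is $\asymp l^{\alpha(\gamma+d/2)}$.

\medskip\noindent\emph{The bound $\kappa\le2\alpha$.} By the previous example we may assume $s=\gamma+d/2>1$. Let $V=-1+\epsilon\cos(kx_1/\hbar)$ with $\epsilon=\hbar^\alpha$ and $k$ large but fixed. The quantum and classical densities depend only on $x_1$ and have period $2\pi\hbar/k$. In the integral against $\varphi$ we may replace them by their means, with an error $O(\hbar^\infty)$.

The perturbation in $-\partial^2+\epsilon\cos kx$ has mean zero. By second order perturbation theory, the lowest band function is $\xi^2+O(\epsilon^2/k^2)$ for $|\xi|\le2$. All other band values exceed $2$. So the mean quantum density is $1+O(\epsilon^2/k^2)$ times its value at $\epsilon=0$, with a constant independent of $k$. For the classical density the factor is $1+\frac14s(s-1)\epsilon^2+O(\epsilon^3)$. For large $k$ we get $\cE\gtrsim\hbar^{2\alpha}$.

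\medskip\noindent\emph{The bound $\kappa\le4\alpha/(2+\alpha)$ for $\gamma=0$.} We trap many states in thin spherical layers. Trapping of Gaussian modes by rough coefficients is known from \cite{SS}. By the first example we may assume $\alpha<2/3$. Fix $\alpha'\in(\alpha,2/3)$ and put
\[
l=\hbar^{2/(2+\alpha')},\qquad\lambda=l^{\alpha'}=\hbar^2/l^2,\qquad\varrho=l/\lambda,\qquad L=\log(1/\hbar).
\]
Let $r_n^2=\hbar^2\big(n(n+d-2)+\frac14(d-1)(d-3)\big)$, and consider $n$ with $r_n\asymp\varrho$. With $r=|x|$ and $y=(r-r_n)/l$, set
\[
V=\lambda(y^2-1)-r_n^2/r^2\qquad\text{for }|y|\le L,
\]
and cut off $V+1$ so that it vanishes for $|y|\ge2L$. Then $|V+1|\lesssim\lambda L^2$ and $|\nabla V|\lesssim\lambda L/l$, so $V$ is bounded in $\cC^\alpha$.

For every spherical harmonic $\mathcal Y$ of degree $n$, the function $r^{(1-d)/2}e^{-y^2/2}\mathcal Y$ is annihilated by $H=-\hbar^2\Delta+V$ on $|y|\le L$. Cutting off gives $\asymp(\varrho/\hbar)^{d-2}$ orthonormal functions $u$ with $\|Hu\|=O(\hbar^\infty)$.

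The $r_n$ are spaced by about $\hbar\ll l$. So we can place $\asymp\varrho/(Ll)$ disjoint layers around each of $\asymp\varrho^{-d}$ centres, all inside $B(0,1)$, and the bounds on $V$ are unchanged. This gives $\asymp\hbar^{-d}\lambda^2/L$ orthonormal quasimodes. They are supported where $\varphi=1$, so $\varphi$ dominates the projection onto their span. Hence
\[
\hbar^d\Tr[\varphi\mathbf 1_{(-\hbar^2,\hbar^2]}(H)]\gtrsim\lambda^2/L .
\]
The phase-space integrals for $V\pm\hbar^2$ differ only by $O(\hbar^2)$. So one of these two potentials has $\cE\gtrsim\hbar^{4\alpha'/(2+\alpha')}/L$. Letting $\alpha'\downarrow\alpha$ completes the proof. \qed

\end{document}
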